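# Tangential Means, and the Afsari–Tron–Vidal Conjecture on Computing Fréchet Means

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard algorithm for a Fréchet mean repeatedly averages the data in a tangent space and maps the average back to the manifold. Afsari, Tron and Vidal conjectured that it finds the global mean whenever the data and the initial point lie in a ball of radius at most $r_{\mathrm{cx}}$, the radius up to which the mean is guaranteed to be unique. We disprove this conjecture. In every dimension $m\ge2$ there are manifolds with curvature arbitrarily close to $1$ on which the algorithm, run on three data points, converges to a non-global local minimizer. We also determine how much the conjecture must be weakened. For curvatures in a nonnegative interval of length $\kappa$, and radii $\rho$ bounded away from the hemispherical limit, it suffices to reduce either the radius or the step size by a relative amount of order $\kappa^2\rho^4$, and this order is optimal for both. Finally, we prove the conjecture in nonpositive curvature, and we extend the radius of guaranteed convergence on general manifolds from $r_{\mathrm{cx}}/3$ to $3r_{\mathrm{cx}}/5$. The main tool is a Jensen inequality for the tangential mean, which Jaffe, Santoro and Sen recently used as a surrogate for the Bayes denoiser.

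## 1. Introduction

Let $\mathcal M$ be a complete connected Riemannian manifold of dimension $m\ge2$, with distance $d$, injectivity radius $\operatorname{inj}>0$, and sectional curvatures in $[\delta,\Delta]$. Given a random point $\Theta\sim P$ of $\mathcal M$, we wish to compute its *Fréchet mean* $\bar x$, the global minimizer of
$$F(x):=\tfrac12\,\mathbb E[d^2(x,\Theta)].$$
This task arises whenever one averages rotations, shapes, subspaces or covariance matrices. The mean is unique if $P$ is supported in an open ball $B(o,\rho)$ with
$$\rho\le r_{\mathrm{cx}}:=\tfrac12\min\{\operatorname{inj},\ \pi/\sqrt\Delta\},$$
where $\pi/\sqrt\Delta:=\infty$ for $\Delta\le0$ [1]. Even then, $F$ may have other local minimizers outside the ball.

The usual algorithm is gradient descent with a constant step size $t$:
$$x_{n+1}=\operatorname{Exp}_{x_n}(t\mu_{x_n}),\qquad \mu_x:=\mathbb E[\operatorname{Log}_x\Theta]=-\nabla F(x). \tag{1}$$
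Put $c_\delta(s):=\sqrt{|\delta|}\,s\coth(\sqrt{|\delta|}\,s)$ if $\delta<0$, and $c_\delta(s):=1$ otherwise. Throughout, we assume that $P$ has compact support, that $\rho$ is finite, and that
$$\operatorname{supp}P\subset B(o,\rho),\qquad x_0\in B(o,\rho),\qquad \rho\le r_{\mathrm{cx}},\qquad 0<t\le 1/c_\delta(2\rho). \tag{2}$$
In nonnegative curvature this allows the customary choice $t=1$.

We say that the iteration is *confined* to a ball if the ball contains every segment $\{\operatorname{Exp}_{x_n}(s\mu_{x_n}):0\le s\le t\}$. We say that it *succeeds* if it is well defined, $F(x_{n+1})<F(x_n)$ unless $x_n=\bar x$, and $x_n\to\bar x$.

**Conjecture** (Afsari, Tron and Vidal [2]). *Under (2), the iteration is confined to $B(o,\rho)$ and succeeds.*

The map in (1) also arises in empirical Bayes denoising. Jaffe, Santoro and Sen [7] replace a posterior Fréchet mean by the *tangential mean* $\operatorname{Exp}_x(\mu_x)$, which is one unit step of (1). They control the replacement by writing squared distances in normal coordinates at $x$, so that the error is expressed through the mean and covariance of $\operatorname{Log}_x\Theta$. They also identify the kink of the squared distance at the cut locus as the source of non-Euclidean behavior.

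Both observations have analogues here. One difference is that the constants in [7] may depend on $\mathcal M$, whereas the conjecture permits dependence on curvature bounds alone. With that restriction, the error contains a term that is linear in the standard deviation of $\operatorname{Log}_x\Theta$. For concentrated data this term can outweigh the quadratic gain from the convexity of the ball, and it can carry an iterate across a cut locus.

### 1.1 Summary of Results

Our first result is that the conjecture is false, including its assertion of convergence (Theorem 3.7). Counterexamples exist arbitrarily close to every non-simply-connected spherical space form, for instance $\mathbb{RP}^m$ and $\mathrm{SO}(3)$.

Our second result is a corrected statement (Theorem 3.6). Let $\Delta>0$ and $\kappa:=\Delta-\max\{\delta,0\}$, and suppose $\sqrt\Delta\rho\le\alpha<\pi/2$. Then the iteration succeeds if
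$$\text{either}\quad \rho\,(1+C_\alpha\kappa^2\rho^4)\le r_{\mathrm{cx}}\qquad\text{or}\quad t\le 1-C_\alpha\kappa^2\rho^4. \tag{3}$$
The counterexamples show that neither condition is sufficient once $C_\alpha$ is replaced by a small positive constant. In particular, on every manifold the iteration succeeds when
$$\rho+C\max\{\Delta,0\}^2\rho^5\le r_{\mathrm{cx}} \tag{4}$$
for a universal $C$, and the order of this correction is optimal.

We also give two results with explicit constants. The conjecture holds as stated when $\Delta\le0$ (Theorem 3.2), and the iteration succeeds on every manifold when $\rho\le\frac35r_{\mathrm{cx}}$ (Theorem 3.3). All proofs are in Appendix A.

### 1.2 Related Literature

Existence and uniqueness of Riemannian means go back to Karcher [8] and Kendall [9], and the global statement that we use is due to Afsari [1]. The iteration (1) is described by Pennec [13]. Le [10] and Groisser [6] proved its convergence for sufficiently concentrated data, and confinement is closely related to Groisser's notion of tethering.

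The closest work is [2]. It proves the conjecture in constant nonnegative curvature, by a comparison theorem for secants of triangles. On general manifolds it proves convergence for $\rho\le r_{\mathrm{cx}}/3$, and for larger radii with a reduced step size. To our recollection, its journal version, which we could not consult, also asserts the conjecture for surfaces of variable nonnegative curvature. The case $m=2$ of Theorem 3.7 rules out that extension, and Remark 3.8 isolates the obstruction.

Other work changes the algorithm or the type of guarantee. Li, Wang, Wang and Yao [11] study gradient methods, including Armijo steps, without curvature constraints. Arnaudon and Miclo [3] use a stochastic algorithm, and Mataigne, Absil and Miolane [12] approximate the mean. Hessian comparison is also standard in geodesically convex optimization, and the elementary Lemma A.1 below follows the use of the law of cosines by Zhang and Sra [15].

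## 2. Geometric Background

Here we fix notation and state the published results that we use. The comparison theorems can be found in [4, 5, 14].

**Model spaces.** Let $D_k(a,v)$ be the distance between $\operatorname{Exp}(a)$ and $\operatorname{Exp}(v)$ in the simply connected space of constant curvature $k$, for tangent vectors $a,v$ at a common point. Put $j(s):=\sin(s)/s$ and $h_k(s):=\sqrt k\,s\cot(\sqrt k\,s)$. The latter is an analytic function of $ks^2\in(-\infty,\pi^2)$, and $c_\delta=h_{\min\{\delta,0\}}$.

**Hessian comparison.** If $s=d(y,\theta)<2r_{\mathrm{cx}}$, then $\frac12d^2(\cdot,\theta)$ is smooth near $y$, with gradient $-\operatorname{Log}_y\theta$. Its Hessian $H_\theta(y)$ fixes $\operatorname{Log}_y\theta$. On the orthogonal complement, its eigenvalues lie in $[h_\Delta(s),h_\delta(s)]$.

**Rauch comparison.** If $k\ge\Delta$ and $d(x,o)+d(o,\theta)<\min\{\operatorname{inj},\pi/\sqrt k\}$, then
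$$D_k(\operatorname{Log}_xo,\operatorname{Log}_x\theta)\le d(o,\theta). \tag{5}$$

**Convex balls.** Two points of an open ball of radius at most $r_{\mathrm{cx}}$ are joined by a unique minimizing geodesic, which lies in the ball.

**Fréchet means.** Under (2), the mean $\bar x$ is unique, lies in $B(o,\rho)$, and is the only zero of $x\mapsto\mu_x$ in $B(o,r_{\mathrm{cx}})$ [1].

**Klingenberg's estimate.** A compact simply connected manifold with sectional curvatures in $(\Delta/4,\Delta]$ has injectivity radius at least $\pi/\sqrt\Delta$.

## 3. Convergence Theory

Subsection 3.1 contains the results that follow from direct comparison. Subsection 3.2 develops the Jensen inequality and deduces (3), and Subsection 3.3 gives the matching counterexamples.

### 3.1 Confinement by Comparison

It suffices to confine the iteration to a moderately enlarged ball.

**Lemma 3.1.** *Assume (2). If the iteration is confined to $B(o,R)$ for some $\rho\le R\le\min\{2\rho,r_{\mathrm{cx}}\}$, then it succeeds.*

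Our first criterion requires no enlargement. Write $\Delta_+:=\max\{\Delta,0\}$.

**Theorem 3.2.** *Assume (2) and $t\le h_{\Delta_+}(\rho)/c_\delta(\rho)$. Then the iteration is confined to $B(o,\rho)$ and succeeds. In particular, the conjecture holds if $\Delta\le0$. It also holds if $\delta<0<\Delta$ and*
$$h_\Delta(\rho)\big(1+\tanh^2(\sqrt{|\delta|}\,\rho)\big)\ge1. \tag{6}$$

This covers hyperbolic manifolds, and positive definite matrices with the affine-invariant metric. For the full range of step sizes on a general manifold, we have the following.

**Theorem 3.3.** *Assume (2) and $\rho\le\frac35r_{\mathrm{cx}}$. Then the iteration is confined to $B(o,5\rho/3)$ and succeeds.*

### 3.2 A Jensen Inequality for Tangential Means

On the sphere, the image of a convex ball under $\operatorname{Log}_x$ is convex for $x$ in the ball, as follows from the secant comparison in [2]. We need a quantitative version that survives perturbation.

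**Lemma 3.4.** *Let $\alpha>0$ and $\tau>1$ satisfy $\tau\alpha<\pi/2$. There are $N\ge1$ and $c>0$, depending only on $\alpha$ and $\tau$, such that for $0\le k\le\alpha^2$ and $|a|\le1$ the set*
$$U:=\{v:\ |v|<\pi/\sqrt k,\ D_k(a,v)<\tau\}$$
*is convex, and $v\mapsto\exp(ND_k^2(a,v)/2)$ has Hessian at least $cI$ on $U$.*

In variable curvature, the corresponding Hessian depends on derivatives of the curvature. The gradient, however, is controlled by curvature bounds alone, and this gives the key estimate. Write $\sigma_x^2:=\mathbb E|\operatorname{Log}_x\Theta-\mu_x|^2$.

**Proposition 3.5.** *For each $0<\alpha<\pi/2$ there are $N\ge1$ and $c_0,C_0>0$ with the following property. Suppose that $\Delta\ge0$, $r\le r_{\mathrm{cx}}$, $\sqrt\Delta\,r\le\alpha$ and $(\Delta-\delta)r^2\le c_0$. Put $\varphi(y):=\exp(Nd^2(o,y)/2r^2)$. Then, for every $x\in B(o,r)$ and every random point $\Theta$ of $B(o,r)$,*
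$$\varphi(\operatorname{Exp}_x\mu_x)\le\mathbb E[\varphi(\Theta)]-c_0\frac{\sigma_x^2}{r^2}+C_0(\Delta-\delta)\,|\mu_x|\,\sigma_x. \tag{7}$$

Maximizing over $\sigma_x$ squares the coefficient $\Delta-\delta$. This explains why the correction in our main positive result is quadratic in the curvature.

**Theorem 3.6.** *For each $0<\alpha<\pi/2$ there is $C_\alpha$, independent of the dimension, with the following property. Assume (2), $\Delta>0$ and $\sqrt\Delta\rho\le\alpha$. Put $\kappa:=\Delta-\max\{\delta,0\}$ and $\eta:=C_\alpha\kappa^2\rho^4$.*

*(a) If $(1+\eta)\rho\le r_{\mathrm{cx}}$, the iteration is confined to $B(o,(1+\eta)\rho)$ and succeeds.*

*(b) If $t\le1-\eta$, the iteration is confined to $B(o,\rho)$ and succeeds.*

For $\kappa=0$ this recovers the constant-curvature theorem of [2]. It also gives the sufficiency of (4) when $\Delta>0$: if $C\ge1$, then (4) forces $\sqrt\Delta\rho\le1$, so part (a) applies with $\alpha=1$ once $C$ is large enough.

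### 3.3 Convergence to the Wrong Point

We now show that both corrections are necessary.

**Theorem 3.7.** *For each $m\ge2$ there is $c_m>0$ with the following property. Let $\mathcal M_0$ be a closed, non-simply-connected $m$-manifold of constant curvature $1$, with injectivity radius $2r_0$. Let $0<\kappa\le1$ and $\eta:=c_m\kappa^2r_0^4$. Then there exist*

- *a smooth metric on $\mathcal M_0$ with sectional curvatures in $[1-\kappa/2,1+\kappa/2]$ and $r_{\mathrm{cx}}=r_0$, and*
- *a three-point distribution $P$ and a point $x_0$, all in a ball $B(o,(1-\eta)r_0)$,*

*such that for every $t\in[1-\eta,1]$ the iteration (1) is well defined and converges to a strict local minimizer of $F$ outside $B(o,r_0)$. In particular, the limit is not the Fréchet mean.*

Here $r_0\le\pi/4$, so Theorem 3.6 applies to these manifolds with $\alpha=1$, and the two results match up to constants. Lens spaces provide arbitrarily small $r_0$. Hence the exponents of both $\kappa$ and $\rho$ in (3) are optimal.

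The construction is as follows, in units where $r_0=1$. Two heavy data points lie near the boundary of the ball, at a distance of order $\lambda$ from each other. Between the geodesics joining them to $x_0$ we insert a thin lens, which changes the curvature by at most a multiple of $A$. The lens leaves $\mu_{x_0}$ unchanged, but it deflects the first step outward by an amount of order $A\lambda$. The convexity of the ball compensates only by an amount of order $\lambda^2$.

The third data point is light and lies at the opposite end of the ball, so that its cut locus passes just outside the heavy pair. For $\lambda\ll A$ the first step crosses this cut locus. From then on, the light point pulls the iterates the other way around the manifold.

**Remark 3.8** (surfaces). In polar coordinates at $x$, with metric $ds^2+J^2d\vartheta^2$, a non-radial geodesic $s(\vartheta)$ satisfies
$$s''=JJ_s+2(J_s/J)\,s'^2+(J_\vartheta/J)\,s'.$$
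Nonnegative curvature bounds the first two terms by their Euclidean values $s$ and $2s'^2/s$. The third term vanishes in constant curvature, but otherwise no curvature bound controls it. Thus the image of a geodesic under $\operatorname{Log}_x$ can bend either way, even on a positively curved surface.

Confinement can also fail on a symmetric space.

**Example 3.9** ($\mathcal M=\mathbb S^2\times\mathbb R$, $\rho=r_{\mathrm{cx}}=\pi/2$). Let $o$ be the north pole and $x$ a point of the equator, both at height $0$. Let $v=(a,\varepsilon^2b,\varepsilon z)$ in eastward, northward and vertical components, with $0<a<\pi$. Then
$$d^2(o,\operatorname{Exp}_xv)=\pi^2/4+\varepsilon^2\big(z^2-\pi b\,j(a)\big)+O(\varepsilon^4).$$
Since $j''(\pi)>0$, there are $a_1,a_2\in(0,\pi)$ and $\beta<1$ with $j(\frac{a_1+a_2}2)<\beta\,\frac{j(a_1)+j(a_2)}2$. Take $b_i=j(a_i)$ and $z_i=\sqrt{\pi\beta}\,j(a_i)$. For small $\varepsilon$, both points $\operatorname{Exp}_xv_i$ lie in the ball, while their tangential mean at $x$ lies outside its closure. This persists when $x$ is moved slightly into the ball.

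## 4. Future Work

Our counterexamples to convergence have $r_{\mathrm{cx}}=\operatorname{inj}/2<\pi/(2\sqrt\Delta)$. We do not know whether convergence can fail when $\operatorname{inj}\ge\pi/\sqrt\Delta$, or on a symmetric space. The best universal constant in Theorem 3.3 lies in $[3/5,1)$, and we have not determined it. Finally, [2] formulates a companion conjecture for $L^p$ centers with $p>2$, which we have not treated.

## Appendix A. Proofs of Results

### A.1 Proofs from Subsection 3.1

**Proof of Lemma 3.1.** Points of the closed ball $\bar B(o,R)$ are at distance less than $R+\rho\le2r_{\mathrm{cx}}$ from every point of $\operatorname{supp}P$. So $F$ is smooth there, with Hessian at most $c_\delta(3\rho)\le\frac32c_\delta(2\rho)$. Taylor's formula along each step gives
$$F(x_{n+1})\le F(x_n)-\tfrac t4|\mu_{x_n}|^2 .$$
Hence $\mu_{x_n}\to0$, and every limit point is a zero of $\mu$ in $\bar B(o,R)$.

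The only zero in $B(o,r_{\mathrm{cx}})$ is $\bar x$, so it remains to exclude a zero $y$ with $d(o,y)=R=r_{\mathrm{cx}}$. Let $a=\operatorname{Log}_yo$ and $v=\operatorname{Log}_y\theta$, with $\theta\in\operatorname{supp}P$. If $\langle a,v\rangle\le0$, the model law of cosines gives $D_{\Delta_+}(a,v)\ge R$, because $\sqrt{\Delta_+}R\le\pi/2$. This contradicts (5). Thus $\langle a,\mu_y\rangle>0$. ∎

The two theorems use the following criterion.

**Lemma A.1.** *Let $R\le r_{\mathrm{cx}}$, $x\in B(o,R)$, $a=\operatorname{Log}_xo$ and $0<\beta\le1$. If $|a|^2-2\langle a,\mu\rangle+\beta|\mu|^2<R^2$, then $\operatorname{Exp}_x(s\mu)\in B(o,R)$ for $0\le s\le\beta/c_\delta(R)$.*

*Proof.* Otherwise, let $s\le\beta/c_\delta(R)\le1$ be the first time at which the distance from $o$ equals $R$. Hessian comparison gives
$$R^2\le|a|^2-2s\langle a,\mu\rangle+c_\delta(R)s^2|\mu|^2\le(1-s)|a|^2+s\big(|a|^2-2\langle a,\mu\rangle+\beta|\mu|^2\big)<R^2,$$
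a contradiction. ∎

**Proof of Theorem 3.2.** Put $\beta=h_{\Delta_+}(\rho)$. The Hessian of $\frac12d^2(o,\cdot)$ is at least $\beta$ on the convex ball $B(o,\rho)$. For $x$ in this ball, $a=\operatorname{Log}_xo$ and $V=\operatorname{Log}_x\Theta$, we therefore have
$$\rho^2>d^2(o,\Theta)\ge|a|^2-2\langle a,V\rangle+\beta|V|^2.$$
Take expectations, use $\mathbb E|V|^2\ge|\mu_x|^2$, and apply Lemmas A.1 and 3.1.

If $\Delta\le0$, then $\beta=1$ and the hypothesis on $t$ follows from (2). The last claim follows from the identity $c_\delta(2\rho)/c_\delta(\rho)=1+\tanh^2(\sqrt{|\delta|}\rho)$ for $\delta<0$. ∎

**Proof of Theorem 3.3.** Rescale so that $R:=5\rho/3=\pi/2$. Then $\rho=3\pi/10$, $\Delta\le1$ and $\operatorname{inj}\ge\pi$. Fix $x\in B(o,R)$ and $\theta\in B(o,\rho)$, and put $a=\operatorname{Log}_xo$ and $v=\operatorname{Log}_x\theta$. We claim that $|v-a|<R$.

Let $\vartheta$ be the angle between $a$ and $v$, and let $u=|v|-|a|\in(-\rho,\rho)$. By (5) with $k=1$,
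$$\sin|a|\,\sin|v|\,(1-\cos\vartheta)\le\cos u-\cos\rho.$$
Put $b=\pi/2+u$, so that $|v|\le b<\pi$. Since $j$ is decreasing on $[0,\pi]$,
$$|v-a|^2=u^2+2|a||v|(1-\cos\vartheta)\le u^2+\frac{2(\cos u-\cos\rho)}{j(\pi/2)\,j(b)}=\frac{\pi^2}4+\frac{b\sin b-\pi\cos\rho}{j(b)}.$$

The logarithmic derivative $1/b+\cot b$ of $b\sin b$ is decreasing on $(0,\pi)$. It lies in $(0,0.05)$ at $b=2$ and is negative at $b=2.1$. Hence
$$b\sin b\le2\sin(2)\,e^{0.005}<1.83<\pi\cos(3\pi/10),$$
which proves the claim.

Averaging gives $|\mu_x-a|<R$. Since $t\le1/c_\delta(R)$, we conclude by Lemma A.1 with $\beta=1$ and Lemma 3.1. ∎

### A.2 Proofs from Subsection 3.2

**Proof of Lemma 3.4.** Let $\psi_k(v)=\frac12D_k^2(a,v)$. We first show that $\nabla^2\psi_k$ is positive definite on the kernel of $d\psi_k$ at every point of $\bar U$. This is clear for $k=0$. Otherwise rescale to $k=1$, so that $|a|<\pi/2$, $D:=D_1(a,v)<\pi/2$ and $s:=|v|<\pi$. It suffices to treat
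$$f(v):=-\cos D=-\cos|a|\cos s-j(|a|)\,j(s)\,\langle a,v\rangle,$$
which is a smooth function of $\psi_1$ with positive derivative.

At $v=0$ the Hessian of $f$ is $(\cos|a|)I$. For $v\ne0$, let $g$ be the radial derivative of $f$, and split a vector $w$ into its radial component $w_1$ and its orthogonal part $w_\perp$. Put $b=-j(|a|)\langle a,w_\perp\rangle$. Differentiation gives
$$\cos|a|=\cos D\cos s+g\sin s,\qquad df(w)=gw_1+j(s)\,b,$$
$$\nabla^2f(w,w)=\cos D\,\big(w_1^2+j(s)^2|w_\perp|^2\big)+2j'(s)\,w_1b+g\,\frac{1-j(s)\cos s}{s}|w_\perp|^2 .$$
Write $j=j(s)$ and $h=s\cot s$, so that $j'/j=-(1-h)/s$. When $df(w)=0$, we obtain
$$\nabla^2f(w,w)=\Big(\cos D+2g\,\frac{1-h}s\Big)w_1^2+\Big(j^2\cos D+g\,\frac{1-j\cos s}s\Big)|w_\perp|^2 .$$

Both coefficients are positive if $g\ge0$. If $g<0$, then $\cos|a|>0$ forces $s<\pi/2$ and $g>-(h/s)\cos D$. Positivity then follows from
$$2h(1-h)<s^2\qquad\text{and}\qquad h(1-j\cos s)<\sin^2s,$$
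which hold because $\cos s<h<1$ and $j>\cos s$.

Now return to the original scale. The parameters
$$0\le k\le\alpha^2,\quad |a|\le1,\quad |v|\le1+\tau,\quad D_k(a,v)\le\tau,\quad |w|=1$$
form a compact set on which $\psi_k$ is jointly smooth. Only the span of $a,v,w$ matters, so we may work in dimension three. By compactness there are $N\ge1$ and $c>0$ with $\nabla^2\psi_k(w,w)+N\,d\psi_k(w)^2\ge c$ throughout. This gives the Hessian bound for $e^{N\psi_k}$.

Finally, $U$ is the diffeomorphic image of a model ball under the logarithm. It is thus a bounded connected domain whose boundary has positive definite second fundamental form, so it is convex. ∎

**Proof of Proposition 3.5.** Rescale so that $r=1$, and put $\kappa_0=\Delta-\delta\le c_0\le1$. Fix $\tau\in(1,3/2]$ with $\tau\alpha<\pi/2$. Take $U$, $N$ and $c$ from Lemma 3.4, with $k=\Delta$ and $a=\operatorname{Log}_xo$. The set $U_0:=U\cap\{|v|<2\}$ is convex and contains $0$. Below, constants depend only on $\alpha$, and hats denote quantities in the model space of curvature $\Delta$.

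For $|w|\le2$, let $\hat H(w)$ be the operator equal to $1$ along $w$ and to $h_\Delta(|w|)$ on $w^\perp$. It is $C$-Lipschitz in $w$, and $\|\hat H(w)-I\|\le C|w|^2$. Hessian comparison gives
$$\|H_\theta(y)-\hat H(\operatorname{Log}_y\theta)\|\le C\kappa_0\,d^2(y,\theta)\qquad\text{if }d(y,\theta)<2. \tag{8}$$

Fix $|v|<2$, let $\gamma(s)=\operatorname{Exp}_x(sv)$ for $0\le s\le1$, and identify the tangent spaces along $\gamma$ by parallel transport. The vector $W(s)=\operatorname{Log}_{\gamma(s)}o$ and its model counterpart satisfy
$$W'=-H_o(\gamma(s))\,v,\qquad\hat W'=-\hat H(\hat W)\,v,\qquad W(0)=\hat W(0)=a.$$
As long as both have norm less than $2$, (8) and Grönwall's inequality give
$$|W-\hat W|\le C\kappa_0|v|. \tag{9}$$
Note that $|W(s)|=d(o,\gamma(s))$ and $|\hat W(s)|=D_\Delta(a,sv)$. For small $c_0$, continuity gives two conclusions.

- If $v\in U_0$, then $|\hat W|<\tau$ on $[0,1]$. Hence $|W|<2$ and (9) hold on all of $[0,1]$.
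- If $v=\operatorname{Log}_x\theta$ with $\theta\in B(o,1)$, then $|W|<1$ on $[0,1]$ by convexity of the ball. Hence $|\hat W|<\tau$, and $v\in U_0$.

Next let $Q(s)$ be the differential of $\operatorname{Exp}_x$ at $sv$. The Jacobi fields $J(s)=sQ(s)w$ satisfy $sJ'=H_x(\gamma(s))J$. Therefore
$$sQ'=(H_x(\gamma(s))-I)\,Q,\qquad s\hat Q'=(\hat H(sv)-I)\,\hat Q,\qquad Q(0)=\hat Q(0)=I.$$
By (8) and Grönwall's inequality, $Q$ and $\hat Q$ are bounded and $\|Q(1)-\hat Q(1)\|\le C\kappa_0|v|^2$.

On $U_0$, the function $\psi(v)=\frac12d^2(o,\operatorname{Exp}_xv)=\frac12|W(1)|^2$ is smooth, with gradient $-Q(1)^\top W(1)$. The same formulas hold in the model. Consequently $e:=\exp(N\psi)-\exp(N\hat\psi)$ satisfies
$$|\nabla e(v)|\le C\kappa_0|v|\qquad\text{on }U_0. \tag{10}$$

Now $V=\operatorname{Log}_x\Theta$ and $\mu_x=\mathbb EV$ lie in $U_0$. Lemma 3.4 gives
$$\exp(N\hat\psi(\mu_x))\le\mathbb E[\exp(N\hat\psi(V))]-\tfrac c2\sigma_x^2.$$
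Integrating (10) along the segment from $\mu_x$ to $V$ gives
$$e(\mu_x)\le\mathbb E[e(V)]+C\kappa_0\big(|\mu_x|\sigma_x+\sigma_x^2\big).$$
Add these inequalities, and choose $c_0$ so that $c_0+Cc_0\le c/2$. ∎

**Proof of Theorem 3.6.** If $\eta\ge1$, then (b) is vacuous and (a) follows from Theorem 3.3. So we may assume $\kappa\rho^2<C_\alpha^{-1/2}$, which is as small as we wish.

If $\delta\le-\Delta$, then $\kappa=\Delta$, so $u=\sqrt\Delta\rho$ is small. The left side of (6) is then at least
$$u\cot u\,(1+\tanh^2u)=1+\tfrac23u^2+O(u^4)\ge1,$$
and Theorem 3.2 applies. In all other cases $\Delta-\delta\le2\kappa$, which we now assume.

Take $N,c_0,C_0$ from Proposition 3.5 for $\alpha'=(\alpha+\pi/2)/2$. For $0<s\le t$, we apply that proposition to the distribution that puts mass $1-s$ at $x$ and otherwise follows $P$. Its logarithm at $x$ has mean $s\mu_x$ and variance $\sigma^2\ge(1-s)|s\mu_x|^2$. Write $y_s=\operatorname{Exp}_x(s\mu_x)$.

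*(a)* Let $\eta'=256C_0^2\kappa^2\rho^4/c_0$ and $r=(1+\eta')\rho$. For large $C_\alpha$ we have $\eta'\le\eta<1$, and the hypotheses of Proposition 3.5 hold. Let $x\in B(o,r)$. Since $|\mu_x|\le2r\le4\rho$, maximizing over $\sigma$ bounds the last two terms of (7) by
$$\frac{C_0^2(2\kappa)^2r^2s^2|\mu_x|^2}{4c_0}\le\frac{s\eta'}4 .$$
Moreover, $e^{N/2}-e^{N\rho^2/2r^2}\ge\frac12(1-\rho^2/r^2)\ge\eta'/4$. Hence
$$\varphi(y_s)\le(1-s)\varphi(x)+s\big(\mathbb E[\varphi(\Theta)]+\eta'/4\big)<e^{N/2},$$
which says that $y_s\in B(o,r)$.

*(b)* Take $r=\rho$ and $x\in B(o,\rho)$. Since $1-s\ge\eta$, we have $\sigma\ge\sqrt{C_\alpha}\,\kappa\rho^2|s\mu_x|$. For large $C_\alpha$, the last two terms of (7) therefore have a nonpositive sum. Thus $\varphi(y_s)<e^{N/2}$, and $y_s\in B(o,\rho)$.

In both cases Lemma 3.1 completes the proof. ∎

### A.3 Proofs from Subsection 3.3

**Proof of Theorem 3.7.** A shortest noncontractible loop of $\mathcal M_0$ is a closed geodesic of length $4r_0\le\pi$. Rescale so that $r_0=1$. The round metric $g$ then has curvature $k\in(0,\pi^2/16]$, equal to the original value of $r_0^2$, and injectivity radius $2$.

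We use three parameters, chosen in this order: a large constant $\Lambda\ge2$, a small constant ratio $\lambda/A\le1/\Lambda$, and a small amplitude $A$. The constants $c$, $C$ and those in $O(\cdot)$ depend only on $m$. They are uniform in $k$ because the spherical quantities below depend smoothly on $k\in[0,\pi^2/16]$.

*Step 1: coordinates.* Lift the closed geodesic to a unit-speed great circle $\zeta$ in the covering sphere. Put $o=\zeta(0)$, $p=\zeta(1)$ and $e_1=\zeta'(0)$. We identify $B(o,2)$ with its image in $\mathcal M_0$. Choose a unit vector $e_2\perp e_1$ at $o$ and set $x_0=\operatorname{Exp}_o(e_2/2)$. Let $\Sigma$ be the great 2-sphere containing $\zeta$ and $x_0$.

Use polar coordinates $(s,\xi)$ about $x_0$, where $\xi\in\mathbb R^{m-1}$ are normal coordinates on the sphere of directions, centered at the direction of $p$. Arrange that $\xi=(\vartheta,0)$ on $\Sigma$. The metric of $\Sigma$ is $ds^2+\operatorname{sn}^2(s)\,d\vartheta^2$, where $\operatorname{sn}(s)=\sin(\sqrt k s)/\sqrt k$. In these coordinates $p=(\ell,0)$, with $1\le\ell\le\sqrt5/2$.

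The angle at $p$ of the triangle $opx_0$ lies in a compact subset of $(0,\pi/2)$. So we may orient $\vartheta$ to have
$$\langle\partial_\vartheta,\zeta'(1)\rangle\ge c\quad\text{at }p. \tag{11}$$
For the same reason, the derivative of $\vartheta$ at $p$ along $\Sigma\cap\partial B(o,1)$ is bounded away from zero.

*Step 2: the metric.* Fix a smooth $\chi\ge0$ supported in $(1/3,2/3)$, with integral $1$. Fix a smooth $\omega\ge0$ supported in the unit ball of $\mathbb R^{m-1}$, even in the last $m-2$ variables, with $\omega(z,0)=1+z$ for $|z|\le1/2$. Set
$$u=A\lambda^2\chi(s)\,\omega(\xi/\lambda),\qquad\tilde g=e^{2u}g.$$
For small $\lambda$, the support of $u$ lies in $B(o,1-c)$ and misses the closed geodesic. We extend $u$ by zero to $\mathcal M_0$.

Since $\|u\|_{C^2}\le CA$, the curvatures of $\tilde g$ are $k+O(A)$. They lie within $\kappa k/2$ of $k$ if we take $A=c'\kappa k$ with $c'$ small. By Klingenberg's estimate, the universal cover has injectivity radius at least $\pi/\sqrt{3k/2}>2$. Since $\tilde g\ge g$, with equality along the closed geodesic, the shortest noncontractible loop still has length $4$. Thus $\operatorname{inj}=2$ and $r_{\mathrm{cx}}=1$.

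The inequality $\tilde g\ge g$ has a further consequence that we use repeatedly. A unique $g$-minimizing geodesic that avoids $\operatorname{supp}u$ is also the unique $\tilde g$-minimizing geodesic between its endpoints.

*Step 3: the data.* Put $\varepsilon=\lambda^2$ and $w=\Lambda\lambda^2$. Using the round exponential map, define
$$\theta_\pm=\operatorname{Exp}_o\big((1-\varepsilon)(\cos(b\lambda)\,e_1\pm\sin(b\lambda)\,e_2)\big),\qquad q=\zeta(-1+\varepsilon).$$
By Step 1, we can fix the constant $b$ so that $|\vartheta(\theta_\pm)|>\lambda$ for small $\lambda$. Let $P$ give mass $(1-w)/2$ to each of $\theta_\pm$ and mass $w$ to $q$.

The round segments from $o$ to $\theta_\pm$, $q$ and $x_0$ avoid $\operatorname{supp}u$. So these four points lie in the $\tilde g$-ball $B(o,1-\varepsilon/2)$. We take $\eta=\varepsilon/2$, which is a constant multiple of $\kappa^2k^2$ as required, and we let $t\in[1-\eta,1]$.

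The round segments from $x_0$ to the three data points also avoid $\operatorname{supp}u$, so $\mu_{x_0}$ has its round value. The terms of first order in $\lambda$ cancel between $\theta_+$ and $\theta_-$. Hence $t\mu_{x_0}$ is tangent to $\Sigma$, has length $\ell+O(w)$, and has polar angle $\vartheta_0=O(w)$.

*Step 4: the first iterate.* Reflection across $\Sigma$ preserves $\tilde g$ on $B(o,2)$, so the first step stays in $\Sigma$. Parametrize it by $g$-arclength. Its total $g$-length is $\ell+O(w)$, because $u=O(\lambda^2)$. It is radial until $s=1/3$.

Define the angular momentum $L=e^u\operatorname{sn}^2(s)\,\dot\vartheta$. While $|\vartheta|\le\lambda/2$ and $\dot s\ge1/2$, the geodesic equation gives
$$\dot L=e^u\,\partial_\vartheta u=e^uA\lambda\,\chi(s).$$
On this range,
$$0\le L\le CA\lambda,\qquad 0\le\dot\vartheta\le CA\lambda,\qquad \dot s=1-O(A^2\lambda^2).$$
For small $A$, the two conditions therefore persist through the entire step. Once $s\ge2/3$, we have $L\ge A\lambda$. It follows that $x_1$ has coordinates
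$$s=\ell+O(w),\qquad cA\lambda\le\vartheta-\vartheta_0\le CA\lambda.$$

Let $p'=\zeta(1+\varepsilon)$. Using (11) and $w\le A\lambda$, we obtain, in the round metric,
$$d(x_1,p')\le CA\lambda,\qquad\langle\operatorname{Log}_{p'}x_1,\zeta'(1+\varepsilon)\rangle\ge cA\lambda-C\Lambda\lambda^2>0, \tag{12}$$
provided $\lambda/A$ is small enough in terms of $\Lambda$.

*Step 5: beyond the cut locus.* The point $q'=\zeta(3+\varepsilon)$ is another lift of $q$. The bisector of $q$ and $q'$ is the great hypersphere through $p'$ orthogonal to $\zeta$.

Any third lift $q''$ is at distance at least $4$ from both $q$ and $q'$. At $p'$, it makes an angle of at most $\pi/2$ with one of them. The spherical exponential map is 1-Lipschitz, so $16\le4+d^2(p',q'')$, and $d(p',q'')>3$.

For a small constant $c_*$, define
$$\Omega:=\{y\in B(p',c_*):\ d(y,q')<d(y,q)\}.$$
The unique nearest lift of $q$ to each point of $\Omega$ is $q'$, and $x_1\in\Omega$ by (12).

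The segments from points of $\Omega$ to $q'$ and $\theta_\pm$ stay close to $\zeta([1,3])$, whose projection misses $B(o,1)$. So their projections avoid $\operatorname{supp}u$. The steps of (1) from points of $\Omega$ are short and avoid it as well. On $\Omega$, the function $F$ and the iteration map therefore agree with their counterparts $F'$ and $T'$ on the round sphere, for the data $\theta_+,\theta_-,q'$ with the same weights.

*Step 6: the false limit.* The map $T'$ is smooth in all its parameters. It is constant when $\theta_+=\theta_-=p$, $w=0$ and $t=1$. Hence it is $C\lambda$-Lipschitz on $B(p',c_*)$.

By symmetry, $-\nabla F'$ is tangent to $\zeta$ along $\zeta$. Its component at $\zeta(1+z)$, for $0\le z\le3w$, equals
$$(1-w)\big(-z+O(\lambda^2)\big)+w(2+\varepsilon-z)=2w-z+O(\lambda^2).$$
For large $\Lambda$, this changes sign between $z=w$ and $z=3w$. So $F'$ has a critical point $y_*=\zeta(1+z_*)$ with $w<z_*<3w$, and $y_*$ is fixed by $T'$.

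Since $z_*-\varepsilon>w/2$, the ball $B(y_*,w/2)$ lies in $\Omega$. By (12),
$$d(x_2,y_*)\le C\lambda\,d(x_1,y_*)\le CA\lambda^2<w/2.$$
On this ball the iteration is a contraction fixing $y_*$, so $x_n\to y_*$.

The Hessian of $F$ at $y_*$ is $I+O(\lambda)$, so $y_*$ is a strict local minimizer. Its distance from $o$ is $1+z_*>1$, whereas the Fréchet mean lies in $B(o,1)$. Undoing the rescaling completes the proof. ∎
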